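\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\holim}{holim}
\def\co{\colon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Th{\mathrm{Th}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}

\title[The LS-category of products]{The Lusternik-Schnirelmann category of products:\\ the Ganea conjecture fails for every factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$ we construct a closed manifold $M$ such that $\cat(M\times Y)=\cat M$ for all connected complexes $Y$ of Lusternik-Schnirelmann category at most $k$. The proof uses the Goodwillie tower of an odd sphere and the mod $p$ Hopf invariant.
\end{abstract}

\maketitle

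\section{Introduction}

The \emph{Lusternik-Schnirelmann category} (LS-category) $\cat X$ of a path connected space $X$ is the smallest $n$ for which $X$ is a union of $n+1$ open sets whose inclusions into $X$ are null-homotopic. Every smooth function on a closed manifold $M$ has more than $\cat M$ critical points \cite{CLOT}. In applications to geometry and dynamics the manifold is often a product, and one would like to know how much a factor contributes.

There are two classical inequalities,
\[
\max\{\cat X,\cat Y\}\le \cat(X\times Y)\le \cat X+\cat Y .
\]
The second one can be strict when the factors have torsion at different primes \cite{Fo}, and for lens spaces the defect is arbitrarily large \cite{Dr1}. The Ganea conjecture \cite{Ga} predicted that a sphere always contributes in full: $\cat(X\times S^n)=\cat X+1$. Iwase found counterexamples, first among finite complexes and then among closed manifolds \cite{Iw1}, \cite{Iw2}, \cite{Iw3}. Stanley \cite{St2} constructed $p$-local spaces $X$ with $\cat X=\cat(X\times X)=2$ and $\cat(X\times Y)\le\cat Y+1$ for all non-contractible $Y$. Dranishnikov \cite{Dr2} showed that one of Iwase's manifolds satisfies $\cat(M\times M)<2\cat M$. Products with highly connected factors were studied in \cite{ISS}, \cite{SS}.

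In the counterexamples of Iwase and Stanley a Berstein-Hilton invariant dies under suspension, which accounts for one unit of category. As Dranishnikov and Sadykov point out in their paper on connected sums \cite{DS}, this makes an exact product formula unlikely. It does not exclude a weak form of the Ganea conjecture: some sufficiently complicated $Y$, say a torus $T^k$ of large dimension, might raise the category of every $X$. We know of no earlier example with $\cat(X\times T^2)=\cat X$.

We prove that no such $Y$ of finite category exists.

\begin{theorem}\label{main}
For every $k\ge 1$ there is a closed orientable manifold $M$ such that
\[
\cat(M\times Y)=\cat M
\]
for all connected CW-complexes $Y$ with $\cat Y\le k$. One can take $M$ with $\cat M\le 6k+4$.
\end{theorem}

Thus the trivial lower bound for the category of a product is attained with any prescribed second factor. The linear estimate has the right order, since $\cat M=\cat(M\times T^k)\ge k$. The manifolds that we construct for Theorem~\ref{main} are not simply connected, but there is a simply connected version.

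\begin{theorem}\label{simply}
For every finite simply connected complex $Y$ there is a closed simply connected manifold $M$ with $\cat(M\times Y)=\cat M\le 6\cat Y+7$.
\end{theorem}

The following general inequality reduces Theorem~\ref{main} to the case $Y=T^k$.

\begin{theorem}\label{torus}
If $X$ is a finite connected complex and $Y$ is a connected CW-complex with $\cat Y\le k$, then $\cat(X\times Y)\le\cat(X\times T^k)$.
\end{theorem}

For a large prime $p$ we build a complex $X$ whose $a$-th Ganea fibration acquires a section when its fibers are replaced by their $(p-1)$-st Goodwillie approximations. This property passes to products, and together with a dimension count it gives $\cat(X\times T^j)\le 2a$ for all $j\le a$. On the other hand, a Borsuk-Ulam type theorem gives $\cat X\ge 2a-2$. So the sequence $\cat(X\times T^j)$ is constant on a long interval.

Applying a functor to the fibers of the Ganea fibrations is an idea of Scheerer, Stanley and Tanr\'e \cite{SST}. The use of unstable Hopf invariants for products goes back to Iwase. The complex $X$ is obtained by Ganea's fiber-cofiber construction. The deepest result that we quote is the theorem of Arone and Mahowald \cite{AM} on the Goodwillie tower of odd spheres.

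\section{Products with tori}

\subsection{The torus is the extremal factor}
We prove Theorem~\ref{torus} in a relative form. The proof is a Lebesgue number argument in the universal cover of the torus.

\begin{prop}\label{relative}
Let $X$ be a finite connected complex and $Z$ a connected CW-complex, and let $r\co Z\to X$ and $s\co X\to Z$ be maps. Suppose that $Z$ is a union of open sets $Z_0,\dots,Z_k$ such that each inclusion $Z_i\to Z$ is homotopic to $sr|_{Z_i}$. Then $\cat Z\le\cat(X\times T^k)$.
\end{prop}

\begin{proof}
Let $O_0,\dots,O_n$ be an open cover of $X\times T^k$ by sets contractible in $X\times T^k$. Choose an open cover $\{O_j'\}$ with $\overline{O'_j}\subset O_j$. The projection $O_j\to T^k=\R^k/\Z^k$ is null-homotopic, so it lifts to a map $\ell_j\co O_j\to\R^k$. By compactness there is $R$ such that $|\ell_j|\le R$ on $O_j'$ for all $j$.

Let $\lambda=(\lambda_0,\dots,\lambda_k)\co Z\to\Delta^k$ be a partition of unity subordinate to $\{Z_i\}$. Embed $\Delta^k$ in $\R^k$ as a simplex so large that the barycentric coordinates of any two of its points at distance $\le 2R$ differ by less than $1/(k+1)$. Define
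\[
\rho\co Z\to X\times T^k,\qquad \rho(z)=(r(z),\ \lambda(z)\bmod\Z^k),
\]
and put $V_j=\rho^{-1}(O_j')$. The function $\lambda-\ell_j\rho\co V_j\to\R^k$ is continuous and takes values in $\Z^k$. Its level sets therefore partition $V_j$ into disjoint open sets.

Let $V$ be a nonempty level set. Then $\lambda(V)$ has diameter at most $2R$. At a given point of $V$ some $\lambda_i$ is at least $1/(k+1)$, so this $\lambda_i$ is positive on all of $V$. Hence $V\subset Z_i$, and the inclusion $V\to Z$ is homotopic to $sr|_V$. The map $r|_V$ factors through the projection $O_j\to X$, which is null-homotopic. Thus $V$ is contractible in $Z$. Since $Z$ is path connected, so is $V_j$. The sets $V_0,\dots,V_n$ cover $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Take $Z=X\times Y$, the projection $r$, the inclusion $s(x)=(x,y_0)$, and $Z_i=X\times Y_i$, where the open sets $Y_0,\dots,Y_k$ cover $Y$ and are contractible in $Y$.
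\end{proof}

\subsection{From complexes to manifolds}
We use the standard passage to the boundary of a thickening.

\begin{prop}\label{manifold}
Every finite connected complex $X$ is a homotopy retract of a closed orientable smooth manifold $M(X)$ such that $\pi_1(M(X))\cong\pi_1(X)$ and
\[
\cat(X\times Y)\le \cat(M(X)\times Y)\le\cat(X\times Y\times S^1)
\]
for all finite connected complexes $Y$. In particular, $\cat M(X)\le\cat X+1$.
\end{prop}

\begin{proof}
Let $W$ be a smooth compact regular neighborhood of a simplicial model of $X$ in a Euclidean space of large dimension. Let $h\co W\to[0,\infty)$ be a smooth function with $h^{-1}(0)=\partial W$ and $dh\neq0$ along $\partial W$. Put
\[
M=M(X)=\{(w,z)\in W\times\C\ :\ |z|^2=h(w)\}.
\]
This hypersurface bounds a thickening of $X$, and $\pi_1(M)\cong\pi_1(X)$ by general position. The projection $r\co M\to W$ has the section $s(w)=(w,\sqrt{h(w)})$, which gives the first inequality.

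On each of the halves $\{\operatorname{Re}z\ge0\}$ and $\{\operatorname{Re}z\le0\}$ of $M$, rotating $z$ to the positive real axis is a homotopy from the inclusion to $sr$. Each half is a deformation retract of an open neighborhood, so the same holds for these two neighborhoods. Now apply Proposition~\ref{relative} with $k=1$ to $r\times 1\co M\times Y\to W\times Y$.
\end{proof}

\section{Goodwillie approximations and the Hopf invariant}

From now on $p$ is an odd prime, cohomology has coefficients in $\Z/p$, and spaces are compactly generated. By an $s$-equivalence we mean a map that is bijective on $\pi_i$ for $i<s$ and surjective on $\pi_s$. We write $QK=\Omega^\infty\Sigma^\infty K$.

\subsection{The functors $\Phi$ and $\Psi$}
For a functor $H$ on unbased spaces, Goodwillie \cite{Go3} defines $T_nH(K)=\holim H(K*I)$, where $I$ runs over the nonempty subsets of $\{0,\dots,n\}$. The functor $P_nH$ is the homotopy colimit of the sequence $H\to T_nH\to T_n^2H\to\cdots$. We put
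\[
\Phi=P_{p-1}(\mathrm{Id}),\qquad \Psi=P_1(\mathrm{Id}).
\]
These are continuous functors on unbased spaces, and they come with natural maps $K\to\Phi K\to\Psi K$. Both maps out of $K$ will be denoted by $\eta$. We need the following facts.

\begin{itemize}
\item[(P1)] The space $\Phi(\mathrm{pt})$ is weakly contractible. If $K$ is $r$-connected, $r\ge1$, then $\eta\co K\to\Phi K$ is a $(pr+1)$-equivalence \cite{Go2}, \cite{Go3}.
\item[(P2)] On based connected complexes, $\Psi$ is naturally weakly equivalent to $Q$, and $\eta$ corresponds to the stabilization map \cite{Go3}.
\item[(P3)] For $n\ge2$ the homotopy groups of $\Phi S^{2n-1}$ are finitely generated, and the map $\Phi S^{2n-1}\to\Psi S^{2n-1}$ is an isomorphism in mod $p$ homology.
\end{itemize}

The first part of (P3) holds because the derivatives of the identity functor are finite spectra \cite{Jo}. The second part follows from the theorem of Arone and Mahowald \cite{AM}: for an odd sphere, the $i$-th layer of the tower is $p$-locally contractible unless $i$ is a power of $p$.

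A continuous functor can be applied fiberwise to locally trivial bundles and to fiber-preserving maps between them. So a bundle $E\to Z$ with fiber $K$ gives a bundle $\Phi E\to Z$ with fiber $\Phi K$. Obstruction theory and (P1) give the following.

\begin{lemma}\label{lift}
Let $E\to Z$ be a bundle with $r$-connected fiber, $r\ge1$, where $Z$ is homotopy equivalent to a complex of dimension at most $pr+1$. If $\Phi E$ has a section, then so does $E$.
\end{lemma}

\subsection{The cohomology of $QS^{2n-1}$}
For based connected complexes $K$, the space $QK$ is naturally weakly equivalent to May's construction $CK$ on the operad of little cubes \cite{Ma}. The latter has a natural filtration $K\simeq C_1K\subset C_2K\subset\cdots$ with quotients
\[
D_iK=(E\Sigma_i)_+\wedge_{\Sigma_i}K^{\wedge i}.
\]
Let $S=S^{2n-1}$, $n\ge2$, and let $\iota$ be its fundamental homology class. The following facts are part of the computation of $H_*(QS)$ in terms of Dyer-Lashof operations \cite[Chapter I]{CLM}.

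\begin{itemize}
\item[(Q1)] $H^i(QS,S)=0$ for $i<2np-2$. The group $H^{2np-2}(QS)$ is generated by one class $\theta_n$, dual to $\beta Q^n\iota$.
\item[(Q2)] The inclusion $S\subset C_{p-1}S$ is an isomorphism in mod $p$ homology. The restriction of $\theta_n$ to $C_pS$ comes from a nonzero class $\theta'_n\in H^{2np-2}(D_pS)$.
\end{itemize}

By (Q1) the class $\theta_n$ is primitive. Hence $f\mapsto f^*\theta_n$ is a homomorphism $[Z,QS]\to H^{2np-2}(Z)$. It is a form of the mod $p$ Hopf invariant, and the next lemma is a variant of the classical argument against Hopf invariant one; compare \cite[Chapter XIII]{To}.

\begin{lemma}\label{hopf}
Let $2\le m<p$, and let $Z$ be a $2m$-connected CW-complex with $H^{2m+2p-4}(Z)=0$. Then $f^*\theta_m=0$ for every map $f\co Z\to QS^{2m-1}$.
\end{lemma}

\begin{proof}
Put $J=QS^{2m}$, so that $\Omega J=QS^{2m-1}$. Let $j\co J\to J'$ be the inclusion into the mapping cone of the adjoint $\Sigma Z\to J$ of $f$. Then $\Omega j\circ f$ is null-homotopic, so it suffices to show that $\theta_m$ lies in the image of $(\Omega j)^*$.

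The space $J'$ is $(2m-1)$-connected, and $H^{2m}(J')\cong H^{2m}(J)$ is generated by a class $x$. The class $j^*x$ is pulled back by the stable evaluation map $\Sigma^\infty QS^{2m}\to \Sigma^\infty S^{2m}$, so the Steenrod power $\mathcal P^1$ vanishes on it. Hence $\mathcal P^1x$ comes from $H^{2m+2p-2}(\Sigma^2Z)=0$. Since $m<p$, the Adem relations give
\[
x^p=\mathcal P^mx=\tfrac1{m!}(\mathcal P^1)^mx=0 .
\]

Consider the Serre spectral sequence of the path fibration of $J'$. Let $u\in H^{2m-1}(\Omega J')$ transgress to $x$, and put
\[
z=x^{p-1}\otimes u\in E_2^{2m(p-1),\,2m-1}.
\]
The only differential that can be nonzero on $z$ is $d_{2m}z=x^p=0$. Since the total space is contractible, $z$ is eventually a boundary.

Let $\bar z$ be the image of $z$ in the spectral sequence of the path fibration of $J$. It is nonzero in $E_2$, because $j^*x^{p-1}$ is nonzero already on $\Omega S^{2m+1}\subset J$. By (Q1), $H^i(\Omega J)=0$ for $2m-1<i<2mp-2$. So $\bar z$ stays nonzero up to the page $E_{2m(p-1)}$. It follows that $z=d_{2m(p-1)}\vartheta$ for some $\vartheta\in H^{2mp-2}(\Omega J')$. The class $(\Omega j)^*\vartheta$ has differential $\bar z\neq0$, and therefore it is a nonzero multiple of $\theta_m$.
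\end{proof}

\section{A Borsuk-Ulam type theorem}\label{BU}

\subsection{The complex $F$}
Fix an integer $v\ge2$, put $m=2v-1$, and fix a prime $p>2m$. Let $G$ be either $\Z/p$ or $S^1$. Denote by $S_n$ the unit sphere of $\C^n$ with the free action of $G$ by scalars. We regard $S_v$ as a subspace of $S_m$.

The group $G$ acts on $\Phi S_v$, and $\eta\co S_v\to\Phi S_v$ is equivariant. By (P1) it is a $(2m+1)$-equivalence, since $p(2v-2)\ge 2m$. By (P3) we can attach to $S_v$ finitely many free cells $G\times D^i$, with $2m+2\le i\le 2mp$, so that $\eta$ extends to an equivariant $2mp$-equivalence
\[
q\co F\to\Phi S_v .
\]
Here $F\supset S_v$ is a simply connected finite free $G$-complex. By (P2), (P3) and (Q1),
\begin{equation}\label{gap}
H^i(F,S_v)=0\quad\text{for } i<2vp-2 .
\end{equation}

\begin{theorem}\label{nomap}
There is no $G$-map $F\to S_m$.
\end{theorem}

The proof occupies the rest of this section.

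\subsection{Bundles over $S_v/G$}
Put $B=S_v/G$. This is a lens space or a complex projective space, of dimension at most $m$. For a $G$-space $K$, let $K_B=S_v\times_GK$ be the associated bundle over $B$. The Euler class $c\in H^2(B)$ of the line bundle $L=\C_B$ satisfies $c^{v-1}\neq0$ and $c^v=0$.

For $n\ge v$ the bundle $(S_n)_B$ has the section $[y]\mapsto[y,y]$. Stereographic projection from this section identifies $(S_n)_B$ with the fiberwise one-point compactification of an oriented vector bundle $\xi_n$ of rank $2n-1$. The inclusion $(S_v)_B\subset(S_m)_B$ corresponds to the inclusion
\[
\xi_v\subset\xi_v\oplus(v-1)L=\xi_m .
\]

\begin{lemma}\label{tau}
There is a map $\tau\co (S_m)_B\to S^{2m-1}$ that takes the section to the base point and has degree prime to $p$ on each fiber.
\end{lemma}

\begin{proof}
We define $\tau$ on the Thom space of $\xi_m$ cell by cell, starting from the identity on the bottom sphere $S^{2m-1}$. A cell of dimension $2m$ causes no obstruction, since $\xi_m$ is orientable. The other obstructions lie in the groups $\pi_{2m-1+i}(S^{2m-1})$ with $1\le i\le m-1$. These groups are stable, and by Serre's theorem they are finite of order prime to $p$, because $i<2p-3$. So each obstruction is killed by composing with a self-map of $S^{2m-1}$ of degree prime to $p$.
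\end{proof}

Let $g\co(S_v)_B\to S^{2m-1}$ be the restriction of $\tau$. Applying $\Psi$ to the restriction of $g$ to each fiber, we get a map
\[
\Psi g\co(\Psi S_v)_B\to\Psi S^{2m-1}\simeq QS^{2m-1}.
\]

\begin{lemma}\label{nonzero}
The class $(\Psi g)^*\theta_m$ is nonzero.
\end{lemma}

\begin{proof}
The map $g$ is based on each fiber. So by (P2) we may replace $\Psi$ by $C$, and it suffices to prove the statement after restriction to $C_p$.

For $n=v,m$, let $A^n_i$ be the bundle obtained by applying $C_i$ to the fibers of $(S_n)_B$. The quotient $\Th_n=A^n_p/A^n_{p-1}$ is the Thom space of the bundle $\xi_n\otimes\R^p$ over $B\times B\Sigma_p$, where $\R^p$ is the permutation representation. By (Q2), $A^v_{p-1}$ has the cohomology of $(S_v)_B$, whose dimension is at most $2m<2mp-3$. Hence $H^{2mp-2}(\Th_v)\to H^{2mp-2}(A^v_p)$ is injective. Again by (Q2), it remains to show that $\theta_m'$ has nonzero pullback under the composition
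\[
\Th_v\subset \Th_m\longrightarrow D_pS^{2m-1},
\]
where the second map is induced by $\tau$.

Pull both vector bundles back to $B\times B\Z/p$. There they are oriented, with Thom classes $\mu_v$ and $\mu_m$. The pullback of $\theta_m'$ to the Thom space of $\xi_m\otimes\R^p$ has the form $\kappa\mu_m$, with $\kappa\in H^{p-2}(B\times B\Z/p)$. The restriction $\kappa_0$ of $\kappa$ to $\mathrm{pt}\times B\Z/p$ is nonzero. Indeed, $\tau$ is a mod $p$ homology equivalence on each fiber, and restriction from $\Sigma_p$ to its Sylow subgroup $\Z/p$ is injective by the transfer.

The further pullback to the Thom space of $\xi_v\otimes\R^p$ is $\kappa e\mu_v$, where $e$ is the Euler class of $(v-1)L\otimes\R^p$. Let $t$ be a generator of $H^2(B\Z/p)$. The complex regular representation of $\Z/p$ is the sum of all characters, and $c^p=0$. Therefore
\[
e=\prod_{b\in\Z/p}(c+bt)^{v-1}=(c^p-t^{p-1}c)^{v-1}=\pm\, c^{v-1}t^{(p-1)(v-1)} .
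\]
The component of $\kappa e$ in $H^{2v-2}(B)\otimes H^*(B\Z/p)$ is $\pm\, c^{v-1}\otimes\kappa_0t^{(p-1)(v-1)}$. It is nonzero, since multiplication by $t$ is injective on $H^*(B\Z/p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{nomap}}
Suppose that $\varphi\co F\to S_m$ is a $G$-map. Since $\dim S_v/G\le m<2m-1$, any two $G$-maps $S_v\to S_m$ are $G$-homotopic. So we may assume that $\varphi|_{S_v}$ is the inclusion. Consider the two compositions
\begin{align*}
f_1&\co F_B\xrightarrow{\ \varphi\ }(S_m)_B\xrightarrow{\ \tau\ }S^{2m-1}\xrightarrow{\ \eta\ }\Psi S^{2m-1},\\
f_2&\co F_B\xrightarrow{\ q\ }(\Phi S_v)_B\longrightarrow(\Psi S_v)_B\xrightarrow{\ \Psi g\ }\Psi S^{2m-1}.
\end{align*}

The first one factors through $S^{2m-1}$, so $f_1^*\theta_m=0$. The map $F_B\to(\Psi S_v)_B$ is injective on $H^{2mp-2}$ by (P3) and the choice of $q$. Hence $f_2^*\theta_m\ne0$ by Lemma~\ref{nonzero}. Thus
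\[
(f_2-f_1)^*\theta_m\neq0,
\]
where the difference is taken in the group $[F_B,QS^{2m-1}]$.

By the naturality of $\eta$, both $f_1$ and $f_2$ restrict to $\eta g$ on $(S_v)_B$. So $f_2-f_1$ factors up to homotopy through $Z=F_B/(S_v)_B$. The space $Z$ is $2m$-connected, because the cells of $F$ outside $S_v$ have dimension at least $2m+2$. By (\ref{gap}) and the Serre spectral sequence, $\widetilde H^i(Z)=0$ for $i<2vp-2$. In particular $H^{2m+2p-4}(Z)=0$, since $m<p$ and $v\ge2$. Lemma~\ref{hopf} now gives $(f_2-f_1)^*\theta_m=0$, a contradiction. \qed

\section{The LS-category of a product}

\subsection{Ganea fibrations}
We use a locally trivial model of the Ganea fibrations. By Milnor \cite{Mi}, over every space $X$ homotopy equivalent to a finite connected complex there is a principal bundle $E_X\to X$ with contractible total space. Its structure group $\Gamma_X$ is weakly equivalent to $\Omega X$. For a product we take $E_{X\times Y}=E_X\times E_Y$.

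We denote by $*^{n}K$ the join of $n$ copies of a space $K$, and by $*^nE$ the fiberwise join of $n$ copies of a bundle $E$. The space $*^{n+1}K$ is $(n-1)$-connected if $K$ is nonempty, and $2n$-connected if $K$ is path connected \cite{Mi}. The theorem of Schwarz \cite{Sch} states that $\cat X\le n$ if and only if $*^{n+1}E_X$ has a section.

The usual proof of the product inequality provides a map of bundles over $X\times Y$,
\begin{equation}\label{stair}
(*^{a+1}E_X)\times(*^{b+1}E_Y)\longrightarrow *^{a+b+1}E_{X\times Y}.
\end{equation}
Given points $\sum s_ix_i$ and $\sum t_jy_j$, cut $[0,1]$ into consecutive intervals of lengths $s_0,\dots,s_a$, and also into consecutive intervals of lengths $t_0,\dots,t_b$. Let $w_{ij}$ be the length of the intersection of the $i$-th interval of the first kind with the $j$-th interval of the second kind. The pairs $(i,j)$ with $w_{ij}>0$ have distinct sums $i+j$. The image of the two points is $\sum w_{ij}(x_i,y_j)$, where $(x_i,y_j)$ is placed in the factor number $i+j$.

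\subsection{The complex $X$}
Let $v,m,p,G$ and $F$ be as in Section~\ref{BU}. Put $U=F/G$, and let $X$ be the mapping cone of the principal $G$-bundle $F\to U$. Since $\dim U\le 2mp$, the space $X$ is homotopy equivalent to a finite connected complex of dimension at most $2mp+2$. Its fundamental group is $\Z/p$ if $G=\Z/p$, and is trivial if $G=S^1$. We put
\[
a=2v\ \text{ if } G=\Z/p,\qquad a=v\ \text{ if } G=S^1 .
\]

\begin{prop}\label{lower}
If $G=\Z/p$, then $\cat X\ge2a-2$. If $G=S^1$, then $\cat X\ge 2a-1$.
\end{prop}

\begin{proof}
The bundle $F\to U$ becomes trivial when pulled back to $F$, so it extends over $X$. If $\cat X<n$, the extension is trivial over each member of an open cover by $n$ sets. This gives a $G$-map $F\to *^nG$.

For $G=S^1$ we have $*^mG=S_m$. For $G=\Z/p$ there is a $G$-map $*^{2m}G\to S_m$, because the source is a free complex of dimension $2m-1$. By Theorem~\ref{nomap}, $\cat X\ge m=2a-1$ in the first case and $\cat X\ge 2m=2a-2$ in the second.
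\end{proof}

\begin{prop}\label{section}
The bundle $\Phi(*^{a+1}E_X)$ over $X$ has a section.
\end{prop}

\begin{proof}
There is a $G$-map $S_v\to *^aG$. For $G=S^1$ the two spaces coincide, and for $G=\Z/p$ the target is $(2v-2)$-connected. Composing $q$ with the image of this map under $\Phi$ gives a $G$-map $F\to\Phi(*^aG)$. This is the same as a section of the bundle $\Phi(*^aF)$ over $U$.

The composition $F\to U\to X$ is null-homotopic, so it lifts to $E_X$. The lift is a map of bundles $F\to E_X|_U$ over $U$. Hence $\Phi(*^aE_X)$ has a section over $U$.

Trivialize the pullback of $E_X$ to the cone on $F$. Over the base of the cone our section becomes a map $F\to\Phi(*^a\Gamma_X)$. The inclusion $*^a\Gamma_X\to *^{a+1}\Gamma_X$ is null-homotopic, so its image under $\Phi$ factors up to homotopy through $\Phi(\mathrm{pt})$. By (P1), the composition $F\to\Phi(*^{a+1}\Gamma_X)$ is null-homotopic. Therefore the induced section of $\Phi(*^{a+1}E_X)$ over $U$ extends over the cone.
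\end{proof}

\begin{theorem}\label{upper}
Let $Y$ be a finite connected complex with $\cat Y\le a$ and $\dim Y<p$. If $G=S^1$, assume also that $Y$ is simply connected. Then $\cat(X\times Y)\le 2a$.
\end{theorem}

\begin{proof}
Choose a section of $*^{a+1}E_Y$ and substitute it into (\ref{stair}) with $b=a$. We obtain a map of bundles over $X\times Y$,
\[
(*^{a+1}E_X)\times Y\longrightarrow *^{2a+1}E_{X\times Y}.
\]
Apply $\Phi$ to the fibers. By Proposition~\ref{section}, the bundle $\Phi(*^{2a+1}E_{X\times Y})$ has a section.

The fiber $*^{2a+1}(\Gamma_X\times\Gamma_Y)$ is $(2m+1)$-connected. Indeed, for $G=\Z/p$ we have $2a-1=2m+1$. For $G=S^1$ the group $\Gamma_X\times\Gamma_Y$ is path connected and $4a=2m+2$. The base is homotopy equivalent to a complex of dimension at most
\[
(2mp+2)+(p-1)=p(2m+1)+1 .
\]
By Lemma~\ref{lift}, $*^{2a+1}E_{X\times Y}$ has a section.
\end{proof}

\section{Absorbing manifolds}

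We now have everything needed for the two main theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G=\Z/p$ and $v=\lfloor 3k/2\rfloor+1$, with any prime $p>2m$. Then $3k+1\le a=2v<p$. Let $M_0=M(X)$. By Propositions~\ref{manifold} and~\ref{lower} and Theorem~\ref{upper}, for $0\le j\le 3k$ we have
\[
2a-2\le\cat(M_0\times T^j)\le\cat(X\times T^{j+1})\le 2a .
\]
The four numbers $\cat(M_0\times T^{ik})$, $i=0,1,2,3$, form a nondecreasing sequence with at most three values. So two consecutive ones are equal. In other words, for some $i\le2$ the manifold $M=M_0\times T^{ik}$ satisfies
\[
\cat(M\times T^k)=\cat M\le 2a\le 6k+4 .
\]
If $\cat Y\le k$, then Theorem~\ref{torus} gives
\[
\cat M\le\cat(M\times Y)\le\cat(M\times T^k)=\cat M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simply}]
The manifold $N=M(Y)$ is simply connected, and $\cat N\le\cat Y+1$. Take $G=S^1$ and $a=v=3(\cat Y+1)$, with a prime $p>\max\{2m,3\dim N\}$. The manifold $M_0=M(X)$ is simply connected. For $0\le i\le3$, Theorem~\ref{upper} applies to $N^i$, and we get
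\[
2a-1\le\cat(M_0\times N^i)\le\cat(X\times N^i\times S^1)\le 2a+1 .
\]
As before, for some $i\le 2$ the manifold $M=M_0\times N^i$ satisfies
\[
\cat(M\times N)=\cat M\le 2a+1=6\cat Y+7 .
\]
Since $Y$ is a homotopy retract of $N$, we have $\cat M\le\cat(M\times Y)\le\cat(M\times N)$.
\end{proof}

It follows that a torus can contribute any amount allowed by the classical inequalities.

\begin{corollary}
For any integers $0\le d\le k$ there is a closed manifold $N$ with $\cat(N\times T^k)=\cat N+d$.
\end{corollary}

\begin{proof}
We may assume that $k\ge1$. Let $M$ be as in Theorem~\ref{main}, and put $c_i=\cat(M\times T^i)$. Each difference $c_{i+1}-c_i$ is $0$ or $1$. Since $c_i\ge i$, only finitely many of these differences vanish. So the sequence $c_{i+k}-c_i$ starts at $0$, changes by at most $1$ at each step, and is eventually equal to $k$. It therefore takes the value $d$ at some $i$. Put $N=M\times T^i$.
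\end{proof}

Following \cite{DS}, we say that a closed connected manifold $N$ is an \emph{Iwase manifold} if removing an open disc from $N$ does not change its category. Such a removal never raises the category, by Stanley's theorem on skeleta \cite{St1}; see \cite[Section 5]{DS}.

\begin{corollary}
Every closed connected manifold $N$ of positive dimension is a direct factor of an Iwase manifold.
\end{corollary}

\begin{proof}
Take $M$ from Theorem~\ref{main} with $k=\cat N$. The punctured manifold $M\times N$ retracts onto a copy of $M$. So its category is at least $\cat M=\cat(M\times N)$.
\end{proof}

This does not settle the question from \cite{DS} whether a product of two Iwase manifolds must be an Iwase manifold. Our construction also leaves the following open.

\begin{problem}
Can the manifold in Theorem~\ref{main} be chosen simply connected? Is there a closed manifold $M$ of positive dimension with $\cat(M\times M)=\cat M$?
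\end{problem}

\end{document}
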